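\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Sn}{\mathfrak{S}_n}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\cost}{cost}

\title{The cost of sorting by reversals, for every length weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that reversing $s$ consecutive entries of a permutation costs $f(s)$, where $f$ is nondecreasing. For every such $f$ we determine the worst-case cost of sorting $n$ entries up to absolute constant factors, and we show that almost every permutation is this expensive. For $f(s)=s^\alpha$ with $0<\alpha<1$ the answer is $\Theta(n\log n)$. This closes the gap between $\Omega(n)$ and $O(n\log n)$ left by Bender, Ge, He, Hu, Pinter, Skiena, and Swidan in 2004. Kozma's recent theorem for $\alpha=1$ is another special case. The lower bound is a counting argument, phrased in terms of a truncated form of the depth statistic of Petersen and Tenner. For $0<\alpha<1$ we also approximate the cost of an individual permutation within a factor $O(\log n)$.
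\end{abstract}

\maketitle

\section{Introduction}

A \emph{reversal of length $s$} rewrites $s$ consecutive entries of a list in the opposite order. Three reversals will sort $456123$; at each stage below, the segment about to be reversed is underlined.
\[ \underline{456123} \longrightarrow \underline{321}654 \longrightarrow 123\underline{654} \longrightarrow 123456. \]
Nine reversals of length $2$ will also sort it, one for each inversion. Which method is cheaper depends on how we pay. If a reversal of length $s$ costs $s$, the totals are $12$ and $18$. If it costs $s^2$, they are $54$ and $36$.

In general, a \emph{weight} is a nondecreasing function $f\colon\{2,3,\ldots\}\to(0,\infty)$. For $w\in\Sn$, let $\cost_f(w)$ be the least value of $\sum_i f(s_i)$ over all sequences of reversals, of lengths $s_1,s_2,\ldots$, that sort $w$. Pinter and Skiena \cite{PS} introduced this model for genome rearrangement. The basic extremal problem is to find the order of $\max_{w\in\Sn}\cost_f(w)$, and we solve it here for every weight.

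All logarithms are to base $2$. Define the \emph{envelope} of $f$ by
\[ g(s)=\min_{2\le t\le s} f(t)\,(s/t)^2, \]
write $g_j=g(2^j)$ and $k=\lceil\log n\rceil$, and set
\[ F_f(n)= n\cdot\min_{1\le r\le k}\left\{ \frac{k}{r}\,g_r+\sum_{j=r+1}^{k}(k-j+1)\frac{g_j}{2^j}\right\}. \]

\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for every weight $f$ and every $n\ge4$,
\[ c\,F_f(n)\le \max_{w\in\Sn}\cost_f(w)\le C\,F_f(n). \]
Moreover, all but a fraction $2^{-n}$ of the permutations $w\in\Sn$ satisfy $\cost_f(w)\ge c\,F_f(n)$ for all weights $f$ simultaneously.
\end{thm}

\begin{remark}[Earlier bounds]
Pinter and Skiena \cite{PS} proved the upper bound $O(n\log^2n)$ for $f(s)=s$. Bender et al.\ \cite{Bender} studied the powers $f(s)=s^\alpha$. They found the order $n^{\min\{\alpha,2\}}$ for $\alpha>1$, and left two gaps: between $n\log n$ and $n\log^2n$ for $\alpha=1$, and between $n$ and $n\log n$ for $0<\alpha<1$. Kozma \cite{Kozma} recently closed the first gap, using a potential function to prove the lower bound $\Omega(n\log^2n)$. As far as we know, the second gap has remained open, and no formula for general weights was known.
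\end{remark}

If $f(s)=s^\alpha$ with $0<\alpha<1$, then $g=f$. The ratio $g_r/r$ is bounded away from zero, and $\sum_j g_j/2^j$ converges. Theorem~\ref{thm:main} therefore closes the second gap.

\begin{cor}\label{cor:power}
Fix $0<\alpha<1$. For the weight $s^\alpha$, both the maximum and the average cost of a permutation in $\Sn$ are $\Theta(n\log n)$.
\end{cor}

Table~\ref{tab:orders} lists further cases, including the transition from $n\log n$ to $n\log^2 n$. To check the rows $s/(\log s)^\beta$ with $0\le\beta\le1$, note that $kg_r/r=\Omega(k^2)$ when $r\ge3\log k$, while omitting the first $3\log k$ terms does not change the order of the sum.

\begin{table}[ht]
\[
\begin{array}{l|l|l}
\text{order of } f(s) & \text{worst-case cost} & \text{lower bound}\\ \hline
(\log s)^\beta,\ 0<\beta\le1 & n(\log n)^\beta & \text{this paper}\\
s^\alpha,\ 0<\alpha<1 & n\log n & \text{this paper}\\
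s/(\log s)^\beta,\ \beta>1 & n\log n & \text{this paper}\\
s/\log s & n\log n\log\log n & \text{this paper}\\
s/(\log s)^\beta,\ 0<\beta<1 & n(\log n)^{2-\beta} & \text{this paper}\\
s & n\log^2n & \text{\cite{Kozma}}\\
s^\alpha,\ \alpha>1 & n^{\min\{\alpha,2\}} & \text{\cite{Bender}}
\end{array}
\]
\caption{Some special cases of Theorem~\ref{thm:main}.}\label{tab:orders}
\end{table}

Our lower bound is phrased in terms of the \emph{depth} statistic of Petersen and Tenner \cite{PT}. They charge the transposition $(i\ j)$ the distance $|i-j|$, and let $\dep(w)$ be the least total charge of a factorization of $w$. They prove that
\begin{equation}\label{eq:depth}
\dep(w)=\frac12\sum_{i=1}^n|w(i)-i| \qquad\text{and}\qquad \dep(w)\le\inv(w)\le2\dep(w),
\end{equation}
where $\inv$ counts inversions. In terms of displacement, these inequalities go back to Diaconis and Graham \cite{DG}.

A reversal of length $s$ has depth $\lfloor s^2/4\rfloor$, so depth itself is suited to quadratic weights. For other weights, we use a charge that agrees with depth on short reversals. Given an integer $\ell\ge2$, charge a reversal of length $s$
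\[ \begin{cases} \lfloor s^2/4\rfloor & \text{if } s<\ell \quad(\text{a \emph{short} reversal}),\\ \ell^2+\ell\log s & \text{if } s\ge\ell\quad(\text{a \emph{long} reversal}). \end{cases} \]
The \emph{depth of $w$ at scale $\ell$}, denoted $\dep_\ell(w)$, is the least total charge of a factorization of $w$ into reversals. At each scale, few permutations have small depth.

\begin{thm}\label{thm:count}
There is an absolute constant $K$ such that, for all $n,\ell\ge2$ and $B\ge0$,
\[ |\{w\in\Sn:\dep_\ell(w)\le \ell B\}|\le 4\,(14\ell)^n\,2^{KB}. \]
\end{thm}

Thus a typical permutation has $\dep_\ell(w)=\Omega(n\ell\log(n/\ell))$ whenever $n/\ell$ is large. Taken together, these constraints give the sharp bound for every weight. Proving a bound at each block size and then combining the sizes is a strategy familiar from the study of memory hierarchies \cite{ACS,AV}.

Our last result concerns individual permutations. Bender et al.\ gave approximation algorithms for permutations when $\alpha\ge1$. We know of no earlier polylogarithmic ratio for $0<\alpha<1$.

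\begin{thm}\label{thm:approx}
Fix $0<\alpha<1$ and let $f(s)=s^\alpha$. Given $w\in\Sn$, one can find in polynomial time a sorting sequence of cost $O(\log n)\cdot\cost_f(w)$.
\end{thm}

The upper bound in Theorem~\ref{thm:main} is proved in Section~\ref{sec:exchange}. We prove Theorem~\ref{thm:count} in Section~\ref{sec:scale}, and deduce the lower bound from it in Section~\ref{sec:lower}. Theorem~\ref{thm:approx} is proved in Section~\ref{sec:approx}.

\section{Sorting by block exchanges}\label{sec:exchange}

We regard a reversal as an element of $\Sn$, acting on positions by right multiplication. Reversals are involutions, so $\cost_f(w)$ is also the least cost of a factorization of $w$ into reversals. In particular, $\cost_f(uv)\le\cost_f(u)+\cost_f(v)$.

\subsection{Exchanges and the envelope}

An \emph{exchange} swaps two adjacent segments, keeping the order within each. Its length is the total length of the two segments. As in our opening example, an exchange is a product of at most three reversals, none longer than itself.

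We have $g\le f$ and $g(s+1)=\min\{f(s+1),\,g(s)(s+1)^2/s^2\}$. Hence $g$ is nondecreasing and $g(s)/s^2$ is nonincreasing. In particular,
\begin{equation}\label{eq:g}
g_j\le g_{j+1}\le4g_j.
\end{equation}

Consider an exchange of length at most $s$, and let $2\le t\le s$. Cut each of its segments into at most $4s/t$ pieces of length at most $\lfloor t/2\rfloor$, and move each piece of one segment past each piece of the other. This takes at most $16(s/t)^2$ exchanges of length at most $t$. Minimizing over $t$ gives the following.

\begin{obs}\label{obs:envelope}
An exchange of length at most $s$ can be carried out by reversals of total cost at most $48g(s)$.
\end{obs}

\subsection{An algorithm and the upper bound}

Suppose the entries of a segment are labeled $0$ and $1$. To \emph{partition} the segment is to put the $0$'s before the $1$'s, keeping the relative order of entries with equal labels. Two adjacent partitioned segments can be merged into one by exchanging the $1$'s of the first with the $0$'s of the second. Merging of this kind underlies the upper bounds in \cite{PS,Bender}. We add a preliminary sort at intervals, which lets us skip most of the small merges.

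Let $n=2^k$. Number the values $0,\ldots,n-1$, and let bit $p$ be the binary digit with place value $2^{p-1}$. The \emph{$j$-windows} are obtained by cutting the positions into $n/2^j$ intervals of length $2^j$.

\begin{quote}
\noindent\textbf{Algorithm} \textsf{RADIX-EXCHANGE.}\\
We are given a permutation and an integer $1\le r\le k$. Put $d=\lceil r/2\rceil$.
\begin{enumerate}
\item For $p=k,k-1,\ldots,r+1$, make the following pass.
\begin{enumerate}
\item If $d$ divides $k-p$, sort each $r$-window by insertion.
\item Label each entry by its bit $p$. Partition each $r$-window by moving each maximal run of $0$'s, from left to right, past the $1$'s before it.
\item For $j=r+1,\ldots,p$, partition each $j$-window by merging its two halves.
\end{enumerate}
\item Sort each $r$-window by insertion.
\end{enumerate}
\end{quote}

\begin{prop}\label{prop:alg}
\textsf{RADIX-EXCHANGE} sorts its input. It uses at most $4nk/r$ exchanges of length at most $2^r$, together with at most $(k-j+1)n/2^j$ exchanges of length at most $2^j$ for each $r<j\le k$.
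\end{prop}

\begin{proof}
By induction, each $p$-window holds the correct set of values before pass $p$, and each $(p-1)$-window does afterward. So step (2) finishes the sort. Step (1c) treats the $j$-windows in $k-j+1$ passes, with at most one exchange per window. This gives the second count.

Insertion uses at most one exchange per entry, so each execution of (1a) or (2) uses at most $n$. After (1a) is executed in pass $p$, divide each $r$-window into \emph{bundles} according to bits $p,\ldots,p-d+1$. The window is sorted and its entries agree in all higher bits, so each bundle is contiguous. There are at most $2^{d-r}n$ bundles.

Consider the passes, at most $d$ in number, made before the next sort by insertion. In each of them every bundle has constant label, and so is again contiguous when the pass ends. Step (1b) uses at most one exchange for each place where a $1$ is immediately followed by a $0$, hence at most one per bundle. Since $r\ge2d-1$, it uses at most $d\,2^{d-r}n\le n$ exchanges over these passes.

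Step (1a) is executed $\lceil(k-r)/d\rceil\le 2k/r-1$ times. Thus steps (1a), (1b), and (2) use at most $2n(2k/r-1)+n\le4nk/r$ exchanges in all.
\end{proof}

For general $n$, append fixed points to reach $2^k<2n$ entries. Erasing them from a sorting sequence does not lengthen any move. Proposition~\ref{prop:alg} and Observation~\ref{obs:envelope} now give $\cost_f(w)\le384F_f(n)$ for every $w\in\Sn$, which is the upper bound in Theorem~\ref{thm:main}.

\subsection{Partitioning pieces of unequal length}

We will twice need the following estimate. Compare the treatment of binary sequences in \cite{Bender}.

\begin{lem}\label{lem:merge}
Let $0<\alpha<1$. Suppose a segment consists of pieces of lengths $x_1,\ldots,x_q$, each with constant label. Then it can be partitioned by exchanges whose lengths $s_i$ satisfy
\[ \sum_i s_i^\alpha\le\frac{8}{1-2^{\alpha-1}}\sum_{i=1}^q x_i^\alpha. \]
\end{lem}

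\begin{proof}
We maintain a division into partitioned groups, starting with the pieces. In round $h=1,2,\ldots$, we merge adjacent groups that are both shorter than $2^h$ until no such pair remains.

When round $h$ starts, no two adjacent groups are both shorter than $2^{h-1}$. Each boundary removed in the round is therefore, at the start of the round, an end of a group with length in $[2^{h-1},2^h)$. Such groups consist of pieces shorter than $2^h$. So the round makes at most $4\cdot2^{-h}\sum_{x_i<2^h}x_i$ merges, each of length less than $2^{h+1}$. Summing over the rounds,
\[ \sum_i s_i^\alpha\le8\sum_{i=1}^q x_i\sum_{h:\,2^h>x_i}2^{h(\alpha-1)}\le\frac{8}{1-2^{\alpha-1}}\sum_{i=1}^q x_i^\alpha. \qedhere \]
\end{proof}

\section{Depth at a fixed scale}\label{sec:scale}

In this section we prove Theorem~\ref{thm:count}. Let $\kappa(w)$ denote the cost of $w$ for the weight $\log s$. We first count permutations according to $\kappa$, and then reduce every scale to that count.

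\subsection{Reversals in terms of sets}

A sequence of reversals applied to a word can be recorded by the sets $X_1,\ldots,X_m$ of \emph{values} being reversed. Each set must occupy an interval of positions when its turn comes. Two sets \emph{overlap} if they intersect and neither contains the other.

If two successive sets do not overlap, then both occupy intervals before either is reversed, and reversing them in either order gives the same word. This fact is standard in the theory of perfect sorting \cite{BBCP}. Applying it repeatedly yields the following.

\begin{obs}\label{obs:commute}
Any reordering of $X_1,\ldots,X_m$ that keeps each overlapping pair in its original order is again a sequence of reversals, and it has the same result.
\end{obs}

Specifying a reversal ordinarily takes about $\log n$ bits, even when the reversal is short. We use Observation~\ref{obs:commute} to bring this down to $O(\log s)$ bits. The idea of shortening a description by putting commuting moves in a canonical order is taken from Sleator, Tarjan, and Thurston \cite{STT}.

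\begin{prop}\label{prop:log}
At most $2^{n+2+6B}$ permutations $w\in\Sn$ have $\kappa(w)\le B$.
\end{prop}

\begin{proof}
Let $X_1,\ldots,X_m$ turn $12\cdots n$ into $w$. Call a term \emph{ready} once all earlier terms that overlap it have been performed. Place the initially ready terms in a queue, in order of their left endpoints. Repeatedly remove and perform the first term $X$ of the queue, and append the terms that have just become ready. Call these the \emph{children} of $X$.

By Observation~\ref{obs:commute}, this process produces $w$. Any term in the queue could be performed next, so it occupies an interval of the current word. In particular, just after $X$ is performed, $X$ and any child $Y$ occupy overlapping intervals. Given the current word, $X$, and $s=|Y|$, we can recover $Y$ from $|X\cap Y|$ and the side of $X$ on which $Y$ protrudes. There are fewer than $2s$ choices for this information.

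Record in unary how many initially ready terms begin at each position, and then how many children each term has. This is a binary string with $n+m$ zeros and $m$ ones. Let $s_1,\ldots,s_m$ be the sizes of the terms in the order in which they enter the queue. The string, the sizes, and the information for each child determine the whole process. Hence a given sequence of sizes accounts for at most
\[ 2^{n+2m}\prod_i 2s_i=2^n\prod_i8s_i\le2^n\prod_i s_i^4 \]
permutations. If $\sum_i\log s_i\le B$, this is at most $2^{n+6B}\prod_i s_i^{-2}$. Since $\sum_{s\ge2}s^{-2}<3/4$, the sum of $\prod_i s_i^{-2}$ over all finite sequences of sizes is less than $4$.
\end{proof}

Proposition~\ref{prop:log} already gives the lower bound in Corollary~\ref{cor:power}, because $\log s=O(s^\alpha)$.

\subsection{Permutations with one descent}

\begin{lem}\label{lem:grass}
There is an absolute constant $C_0$ such that $\kappa(\gamma)\le C_0\sqrt{\inv(\gamma)}$ whenever $\gamma$ has at most one descent.
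\end{lem}

\begin{proof}
We may assume that $A=\inv(\gamma)$ is positive. Label the values before the descent $0$, and the others $1$. Then $\gamma$ is obtained by partitioning $12\cdots n$, and $A$ counts the pairs in the label word of $12\cdots n$ in which a $1$ precedes a $0$. Discard the leading $0$'s and trailing $1$'s, which do not move, and split the rest into maximal runs.

Each letter in the $i$th run of $0$'s from the left follows at least $i$ ones. Each letter in the $i$th run of $1$'s from the right precedes at least $i$ zeros. Let $x_t$ be the length of the $t$th longest run. At least half of the $t$ longest runs have the same label, so
\[ A\ge x_t\,(1+2+\cdots+\lceil t/2\rceil)\ge x_t\,t^2/8. \]
In particular there are at most $\sqrt{8A}$ runs, and
\[ \sum_t x_t^{1/4}\le(8A)^{1/4}\sum_{t\le\sqrt{8A}}t^{-1/2}\le2\sqrt{8A}. \]
Now apply Lemma~\ref{lem:merge} with $\alpha=1/4$, replace each exchange by at most three reversals, and use $\log s\le3s^{1/4}$.
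\end{proof}

\subsection{Postponing the short reversals}

There may be far too many short reversals to describe one at a time. We let their effect accumulate instead. When a long reversal arrives, we describe only the part of that effect which crosses its two ends.

\begin{lem}\label{lem:postpone}
If $\dep_\ell(w)\le\ell B$, then $w=uv$ with
\[ \kappa(u)\le(1+2C_0)B\qquad\text{and}\qquad\dep(v)\le2\ell B. \]
\end{lem}

\begin{proof}
Take a factorization of $w$ with total charge at most $\ell B$. Let $m$ be the number of long reversals, and let $A$ be the sum of $\inv(\rho)$ over the short reversals $\rho$. By \eqref{eq:depth} and the definition of the charges,
\[ A\le2\ell B,\qquad m\le B/\ell,\qquad \sum_{\text{long}}\log s_i\le B. \]

We use the usual parabolic factorization \cite[Section 2.4]{BB}. Given $v\in\Sn$ and $0\le a\le n$, let $\gamma$ be obtained by sorting the first $a$ entries of $v$ and, separately, the last $n-a$. Then $\gamma$ has at most one descent, and $v=\gamma v'$ where $v'$ preserves $\{1,\ldots,a\}$. Moreover $\inv(v)=\inv(\gamma)+\inv(v')$: the first term counts the inversions of $v$ across the cut, and the second counts the others.

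Read the factors of $w$ from left to right, keeping the product so far in the form $uv$. Initially $u$ and $v$ are the identity. If the next factor $\rho$ is short, replace $v$ by $v\rho$. This raises $\inv(v)$ by at most $\inv(\rho)$.

Suppose instead that $\rho$ is long, and reverses positions $a+1,\ldots,b$. Factor $v=\gamma v'$ at $a$, and then factor $v'=\gamma'v''$ at $b$. Since $v'$ preserves $\{1,\ldots,a\}$, the permutation $\gamma'$ fixes $1,\ldots,a$. Thus $v''$ preserves each of the three intervals cut out by $a$ and $b$. Conjugating $v''$ by $\rho$ takes the reverse complement of its middle part and leaves the rest alone, so $\inv(\rho v''\rho)=\inv(v'')$. We have
\[ uv\rho=(u\gamma\gamma'\rho)(\rho v''\rho), \]
and we take the two factors on the right as the new $u$ and $v$. This lowers $\inv(v)$ by exactly $\inv(\gamma)+\inv(\gamma')$.

At the end, $u$ is a product of the $m$ long reversals and $2m$ permutations $\gamma_i$ with at most one descent, and $\inv(v)+\sum_i\inv(\gamma_i)\le A$. Hence $\dep(v)\le A\le2\ell B$. By Lemma~\ref{lem:grass} and the Cauchy--Schwarz inequality,
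\[ \kappa(u)\le B+C_0\sum_{i=1}^{2m}\sqrt{\inv(\gamma_i)}\le B+C_0\sqrt{2mA}\le(1+2C_0)B. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
A permutation $v$ is determined by the integers $v(i)-i$. The formula for depth in \eqref{eq:depth} therefore gives
\[ \sum_{v\in\Sn}2^{-\dep(v)/\ell}\le\Big(\sum_{x\in\mathbb Z}2^{-|x|/(2\ell)}\Big)^n\le\Big(1+\frac{4\ell}{\ln2}\Big)^n\le(7\ell)^n. \]
So there are at most $2^{2B}(7\ell)^n$ choices for $v$ in Lemma~\ref{lem:postpone}. By Proposition~\ref{prop:log}, there are at most $2^{n+2+6(1+2C_0)B}$ choices for $u$. The theorem follows with $K=8+12C_0$.
\end{proof}

\section{The lower bound for an arbitrary weight}\label{sec:lower}

To combine the scales, we write the envelope as a sum of truncated quadratics. This is the standard concave majorant argument.

\begin{lem}\label{lem:mix}
There are $\mu_1,\ldots,\mu_k\ge0$ such that, for $1\le j\le k$,
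\[ g_j\le\sum_{m=1}^k\mu_m\min\{4^{j-m},1\}\le2g_j. \]
\end{lem}

\begin{proof}
Let $G$ be the least concave function on $[0,4^k]$ lying on or above the points $(0,0)$ and $(4^j,g_j)$. It is nondecreasing and piecewise linear, it vanishes at $0$, and its corners are among the points $4^m$. Hence $G(x)=\sum_m\mu_m\min\{x/4^m,1\}$ with $\mu_m\ge0$. By \eqref{eq:g}, the line $y=g_j(1+x/4^j)$ lies above all of the points. Thus $g_j\le G(4^j)\le2g_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only the lower bound remains. If $k\le41$, then $F_f(n)=O(f(2))$ by \eqref{eq:g}. Every permutation other than the identity costs at least $f(2)$, and $1/n!\le2^{-n}$ for $n\ge4$. So we may assume $k\ge42$.

Call $w$ \emph{generic} if
\[ \dep_{2^j}(w)>2^j\,\frac{n(k-j)}{2K}\qquad\text{for all }1\le j\le k-20. \]
This condition does not involve $f$. We have $n!\ge(n/e)^n$, $n>2^{k-1}$, and $28e<2^7$. By Theorem~\ref{thm:count}, the fraction of permutations that fail the condition at a given $j$ is at most
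\[ 4\cdot2^{n(7+j-k)}\cdot2^{n(k-j)/2}\le4\cdot2^{-3n}. \]
Hence all but a fraction $4k\,2^{-3n}\le2^{-n}$ of the permutations are generic.

Fix a generic $w$ and any factorization of it into reversals. For $1\le i\le k$, let $N_i$ be the number of factors with length in $[2^i,2^{i+1})$. The factorization costs at least $W=\sum_iN_ig_i$. Define
\[ Q_j=\sum_iN_i\min\{4^{i-j},1\},\qquad Y_j=\sum_{i\ge j}iN_i,\qquad a_j=\frac{n(k-j+1)}{2^j}. \]
At scale $2^j$, a factor counted by $N_i$ is charged at most $4^i$ if $i<j$, and at most $4^j+2^{j+1}i$ if $i\ge j$. With $\eta=1/(32K)$, genericity therefore gives
\begin{equation}\label{eq:constraint}
2^jQ_j+2Y_j\ge8\eta\,n(k-j+1)\qquad(1\le j\le k-20).
\end{equation}

First we choose $r$. Since $Q_1\le Y_1$, the case $j=1$ shows that $Y_1\ge\eta nk$. Let $p$ be the largest index with $Y_p\ge\eta nk$, and let $r\in\{p,\ldots,k\}$ minimize $g_r/r$. Then
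\begin{equation}\label{eq:first}
W\ge\frac{g_r}{r}\,Y_p\ge\eta\,\frac{nk}{r}\,g_r.
\end{equation}

Next we claim that, with $\eta'=4^{-20}\eta$,
\begin{equation}\label{eq:Q}
Q_j\ge\eta'a_j\qquad(r<j\le k).
\end{equation}
There are three ranges to consider.
\begin{itemize}
\item If $r<j\le k/2$, then $2Y_j<2\eta nk\le4\eta n(k-j+1)$. So \eqref{eq:constraint} gives $Q_j\ge4\eta a_j$.
\item If $k/2<j\le k-20$, then $Y_j\le kQ_j\le2^jQ_j$. So \eqref{eq:constraint} gives $Q_j\ge2\eta a_j$, whether or not $j>r$. This range includes $j=k-20$.
\item If $j>k-20$, then $Q_j\ge4^{-20}Q_{k-20}\ge\eta'a_{k-20}\ge\eta'a_j$.
\end{itemize}

Finally, we show that for every $1\le m\le k$,
\begin{equation}\label{eq:extreme}
\sum_{j=r+1}^ka_j\min\{4^{j-m},1\}\le\frac{5}{\eta'}\,Q_m.
\end{equation}
We may assume $r<k$. Note that $a_{j+1}\le a_j/2$ and $a_{m-d}\le(d+1)2^da_m$. If $m>r$, the left side is thus at most $2a_m+a_m\sum_{d\ge1}(d+1)2^{-d}=5a_m$. If $m\le r$, it is at most $2a_{r+1}$, and $Q_m\ge Q_{r+1}$. In both cases \eqref{eq:extreme} follows from \eqref{eq:Q}.

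Multiply \eqref{eq:extreme} by $\mu_m$ and sum over $m$. Applying Lemma~\ref{lem:mix} to both sides gives
\[ \sum_{j=r+1}^ka_jg_j\le\frac{5}{\eta'}\sum_m\mu_mQ_m\le\frac{10}{\eta'}\,W. \]
Together with \eqref{eq:first}, this yields $F_f(n)\le11W/\eta'$.
\end{proof}

\begin{remark}[Block transpositions]
Qi, Wu, Li, and Li \cite{Qi} studied the same problem, for power weights, with exchanges in place of reversals. Theorem~\ref{thm:main} holds in that model as well. Our upper bound uses only exchanges, and our lower bound loses at most a factor of $3$.
\end{remark}

\section{When the weight is a sublinear power}\label{sec:approx}

Throughout this section $f(s)=s^\alpha$, with $0<\alpha<1$ fixed. For a word $u$ of distinct integers, let $\cost^+(u)$ and $\cost^-(u)$ be the least costs of making $u$ increasing and decreasing, respectively. A \emph{block} of $u$ is a segment whose letters are also consecutive in the sorted word. Our estimate is a recursion over blocks, in the spirit of \cite{BBCP}.

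Set $P^\pm(u)=0$ if $|u|=1$. For $|u|>1$ and a sign $\epsilon$, let $R^\epsilon(u)$ be the least of the following quantities.
\begin{enumerate}
\item[(a)] $P^\epsilon(u')+P^\epsilon(u'')$, where $u=u'u''$ with both parts nonempty, and every letter of $u'$ is smaller (if $\epsilon=+$) or larger (if $\epsilon=-$) than every letter of $u''$.
\item[(b)] $\sum_{i=1}^q\big(|u_i|^\alpha+\min\{P^+(u_i),P^-(u_i)\}\big)$, where $u=u_1\cdots u_q$ is a division into $q\ge2$ blocks.
\end{enumerate}
Single letters are blocks, so (b) is always available. Finally, put
\[ P^\epsilon(u)=\min\{R^\epsilon(u),\ |u|^\alpha+R^{-\epsilon}(u)\}. \]

\begin{lem}\label{lem:P}
For every $u$ and $\epsilon$, we have $P^\epsilon(u)\le3\cost^\epsilon(u)$.
\end{lem}

\begin{proof}
We use induction on $|u|$, recording reversals by their sets of values. Reversals of the whole word can be moved to the end and canceled in pairs. It therefore suffices to take a sequence with no such reversal that sorts $u$ in direction $\epsilon$, and to bound $R^\epsilon(u)$ by three times its cost. If the sequence is empty, this follows from (a).

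Otherwise, form the graph on the terms of the sequence in which overlapping terms are adjacent. Let $\mathcal C$ be the component of a largest term, and let $U$ be the union of its members. A term $Y\notin\mathcal C$ cannot properly contain a member of $\mathcal C$. If it did, it would properly contain every neighbor of that member, and eventually the largest term. So for each $X\in\mathcal C$, either $Y\subseteq X$ or $Y\cap X=\emptyset$.

In particular, every term lies in $U$ or misses $U$. The positions occupied by $U$ never change, and no letter moves between different maximal intervals of these positions. Since $\mathcal C$ is connected, there is only one such interval. If it is not the whole word, then one of its ends is an interior cut that no reversal crosses, and we finish by (a) and induction.

Now suppose that $U$ contains every letter. Group the letters into \emph{atoms} according to the members of $\mathcal C$ that contain them. There are at least two atoms, and each term outside $\mathcal C$ lies within one atom. By Observation~\ref{obs:commute}, we may perform the members of $\mathcal C$ first.

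We claim that each atom occupies an interval throughout this stage. Let $x$ and $y$ be in one atom, and let $S$ be the set of letters from $x$ to $y$ inclusive. A member of $\mathcal C$ contains both or neither of $x$ and $y$. When performed, it therefore contains $S$, misses $S$, or lies strictly between $x$ and $y$, and the set $S$ does not change. Members of the third kind overlap only one another, while some member contains $x$. By connectedness there are none of the third kind. So $S$ lies within the atom, proving the claim.

The remaining terms act inside atoms, so the atoms are blocks $u_1,\ldots,u_q$ of $u$. The first stage leaves each $u_i$ intact or reversed, and the remaining terms inside it make it monotone. By (b) and induction, it remains to show that
\begin{equation}\label{eq:atoms}
\sum_i|u_i|^\alpha\le3\sum_{X\in\mathcal C}|X|^\alpha.
\end{equation}

Fix $t>0$, and call an atom or a member of $\mathcal C$ \emph{large} if it has at least $t$ letters. Let there be $q_t$ large atoms and $m_t$ large members. Take two large atoms that are initially neighbors among the large atoms. Some member of $\mathcal C$ contains exactly one of them, and they stay neighbors until the first such member is performed. That member is large, and it separates at most two pairs of current neighbors. Hence $q_t-1\le2m_t$. Every atom lies in some member, so $m_t\ge1$ whenever $q_t\ge1$, and thus $q_t\le3m_t$. Integrating against $\alpha t^{\alpha-1}\,dt$ gives \eqref{eq:atoms}.
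\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
We compute $P^\pm$ on the $O(n^2)$ segments of $w$, in order of length. The minimum in (b) is a shortest path problem, so this takes polynomial time. (Replacing each $s^\alpha$ by an integer within a factor of $2$ affects only the constants.)

The choices attaining the minima describe a way to sort. The term $|u|^\alpha$ in $P^\epsilon(u)$ pays for reversing $u$. In case (a), we sort the two parts separately. In case (b), we sort each block in the direction with the smaller value of $P$, and reverse it if necessary. We then put the blocks in order by a radix sort on their ranks, least significant bit first. This takes $\lceil\log q\rceil$ partitions, each costing $O(\sum_i|u_i|^\alpha)$ by Lemma~\ref{lem:merge}.

Each term in the expansion of $P^+(w)$ is thus paid $O(\log n)$ times. The total cost is $O(\log n)\cdot P^+(w)$, and Lemma~\ref{lem:P} finishes the proof.
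\end{proof}

\section{Open questions and further remarks}

Our lower bound is a counting argument. It shows that almost every permutation is expensive, but it does not exhibit one.

\begin{ques}
For $0<\alpha<1$, is there an explicit family of permutations whose cost for the weight $s^\alpha$ is $\Omega(n\log n)$?
\end{ques}

Dividing $w$ into single letters shows that $P^+(w)\le n$. By Corollary~\ref{cor:power}, no algorithm can beat the ratio $O(\log n)$ when measured against $P^+$ alone. An improvement to Theorem~\ref{thm:approx} would need a stronger lower bound for individual permutations.

\begin{ques}
For $0<\alpha<1$, can the cost of a permutation be approximated within a factor $o(\log n)$ in polynomial time?
\end{ques}

We have made no attempt to optimize the constants in Theorem~\ref{thm:main}. In particular, we do not know whether the maximum cost in Corollary~\ref{cor:power}, divided by $n\log n$, tends to a limit.

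\end{document}
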